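\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence and nonexistence of limits of relative entropies for stationary weakly interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
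\maketitle

\begin{abstract}
For $N$ weakly interacting particles on $d$ states, we study the relative entropy of a product measure with respect to the stationary distribution, divided by $N$. Its limit is a natural candidate Lyapunov function for the nonlinear forward equation. For Lipschitz ergodic rates we show that the limit always exists if $d\le3$, whatever the limit dynamics. For every $d\geq4$ it can fail to exist, even for positive rates that do not depend on $N$. We identify the critical smoothness of the rates for all systems with $d=4$, and in every dimension for systems whose minimal sets are equilibria or periodic orbits. The same results hold for the large deviation principle of the stationary empirical measure.
\end{abstract}

\noindent\emph{2010 Mathematics Subject Classification.} Primary: 60K35, 60F10; Secondary: 93D30, 34D20, 37J50.

\medskip
\noindent\emph{Key Words and Phrases.} Weakly interacting particle systems, relative entropy, stationary distribution, Lyapunov functions, large deviations, quasipotential, Morse--Sard theorem.

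\section{Introduction}

Let $N$ particles move on $\cX=\{1,\ldots,d\}$, each jumping from $x$ to $y$ at rate $\Gamma^N_{xy}(\mu^N(t))$, where $\mu^N(t)$ is their empirical measure. If $\Gamma^N$ converges to $\Gamma$, then on bounded time intervals $\mu^N$ is approximated by a solution of
\begin{equation}\label{ode}
\frac{d}{dt}p(t)=p(t)\Gamma(p(t))
\end{equation}
in the simplex $\cS$ of probability vectors on $\cX$. This equation may have many equilibria, periodic orbits, or more complicated recurrent sets.

Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR,BDFR2} proposed to obtain Lyapunov functions for \eqref{ode} from the particle system. Write $\boldsymbol p^N(t)$ for the joint law of the particles at time $t$, $\boldsymbol\pi_N$ for their stationary law, and $R$ for relative entropy, and set
\[
F^N_t(q)\doteq\frac1NR(\otimes^Nq\Vert\boldsymbol p^N(t)),\qquad
\tilde F_N(q)\doteq\frac1NR(\otimes^Nq\Vert\boldsymbol\pi_N).
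\]
The preferred candidate in \cite{BDFR} is
\begin{equation}\label{lim}
F(q)\doteq\lim_{N\to\infty}\tilde F_N(q).
\end{equation}
That paper computes \eqref{lim} for systems of Gibbs type; see \cite{DSZ} for an extension to heterogeneous Gibbs systems. For general systems, its main result \cite[Theorems 5.2 and 5.5]{BDFR} is that for fixed finite $t$ the functions $F^N_t$ converge pointwise to the rate function in the large deviation principle (LDP) for $\mu^N(t)$. Whether the limit \eqref{lim} exists in general is not decided there.

The known LDPs for stationary distributions that bear on this question assume finiteness of the limit dynamics. Freidlin and Wentzell \cite[Chapter 6]{FW}, and Borkar and Sundaresan \cite{BS} for the present model, require all $\omega$-limit sets to lie in finitely many equivalence classes of the quasipotential. Puhalskii \cite{Puh} allows a locally finite set of equilibria, which on a compact space is again finite. The recent work \cite{GH} on diffusions also assumes finitely many equilibria.

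\subsection{Discussion of main results}

We keep the assumptions of \cite{BDFR}: the limit rates are Lipschitz and ergodic. Our results are as follows.

\begin{enumerate}
\item The identification of the limit with a rate function holds along arbitrary times $t_N\in[t_0,\infty]$ with $t_0>0$, uniformly in $q$, and it has a converse. The functions $F^N_{t_N}$ converge if and only if an ordinary LDP holds (Theorem \ref{thm:equiv}).

\item Every subsequential limit of $\tilde F_N$ is nonincreasing along \eqref{ode} and has a strict local minimum at every asymptotically stable equilibrium. Near such an equilibrium, $\tilde F_N$ converges up to an additive constant (Theorem \ref{thm:bal} and Corollary \ref{cor:stable}).

\item The limit \eqref{lim} exists for every system with $d\le3$, and for every system with $d=4$ and $\Gamma\in C^{1,1}$. For $d\ge5$ it exists if $\Gamma\in C^{d-3,1}$ and the minimal sets of \eqref{ode} are equilibria or periodic orbits. For every $d$ it exists if there are countably many equivalence classes (Theorem \ref{thm:exist}).

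\item For every $d\ge4$ and $\sigma<d-2$ there are strictly positive rates $\Gamma^N=\Gamma\in C^\sigma$, whose minimal sets are all equilibria, for which the limit \eqref{lim} does not exist and the stationary empirical measures satisfy no LDP (Theorem \ref{thm:counter}).
\end{enumerate}

Thus the limit exists for all systems considered in \cite{BDFR} exactly when $d\le3$, and the smoothness assumed in the third item cannot be lowered. We do not settle the case of smooth rates with $d\ge5$ and uncountably many classes of aperiodic minimal sets; see Remark \ref{rem:open}.

Several ingredients come from earlier work. Compactness and the dynamic programming equation for subsequential rate functions appear in \cite{BS}. Balance equations across partitions were used by Puhalskii \cite{Puh} in the locally finite case. We prove them for arbitrary dynamics and reduce uniqueness of their solution to a Sard property. To verify that property we adapt the method of Fathi, Figalli and Rifford \cite{FFR} for the Mather quotient.

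The counterexample starts from Whitney's phenomenon of a function that is nonconstant on a curve of critical points \cite{Whi}, which Mather \cite{Mat} used to build nontrivial quotient Aubry sets. The additional step here is an estimate at finite $N$. It shows that an arbitrarily small change of the rates near such a curve changes $\tilde F_N$ by a fixed amount. Nonconvergence of vanishing viscosity limits for mechanical Hamiltonians, a different selection problem, was recently shown by Liu, Tran and Yu; see the accounts in \cite{GH,MNT}.

\subsection{Outline of the paper and common notation}

Section \ref{sec:model} describes the model and the large deviation estimate that we use. Section \ref{sec:equiv} relates relative entropies to rate functions, and Section \ref{sec:bal} studies the limit points of $\tilde F_N$. Sections \ref{sec:exist} and \ref{sec:counter} contain the existence and nonexistence theorems.

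We write $\cS^\circ$ for the relative interior of $\cS$, $\cS_N\doteq\cS\cap N^{-1}\mathbb Z^d$, and $n\doteq d-1$. Gradients are taken within the affine hull of $\cS$, and $\mathcal V\doteq\{e_y-e_x:x\ne y\}$, where $e_x$ are the coordinate vectors. The class $C^{k,1}$ consists of functions with Lipschitz derivatives of order $k$. For noninteger $\sigma$, $C^\sigma$ is the usual H\"older class. The letters $c,C$ denote positive constants that may change from line to line.

\section{Background and Model Description}\label{sec:model}

\subsection{The $N$-particle system}

The empirical measure $\mu^N$ is a Markov chain on $\cS_N$ that jumps from $r$ to $r+(e_y-e_x)/N$ at rate $Nr_x\Gamma^N_{xy}(r)$. Its transition function is denoted by $P^N_t$. The following condition, which combines Conditions 2.1 and 5.3 of \cite{BDFR}, is in force throughout.

\begin{condition}\label{cond}
For $x\neq y$, $\Gamma^N_{xy}$ converges uniformly on $\cS$ to a Lipschitz function $\Gamma_{xy}\geq 0$. For each $r\in\cS$ the rate matrix $\Gamma(r)$ is irreducible.
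\end{condition}

By compactness there is $c>0$ such that, for each $r$, the pairs $(x,y)$ with $\Gamma_{xy}(r)\ge c$ form a strongly connected graph. Hence for large $N$ the particle system is irreducible, and its stationary law $\boldsymbol\pi_N$ is unique and exchangeable. Let $\pi_N$ be the corresponding law of the empirical measure.

Let $b(r)\doteq r\Gamma(r)$ and let $\Phi_t$ be the semiflow of \eqref{ode}. Irreducibility gives $\Phi_t(\cS)\subset\cS^\circ$ for $t>0$. A \emph{minimal set} is a nonempty compact forward invariant set with no proper subset of the same kind. Every $\omega$-limit set contains one. Each forward orbit in a minimal set is dense in it, and $\Phi_1$ maps the set onto itself. Let $\cM$ be the union of all minimal sets and $\cR$ its closure. Then $\cR$ is a compact forward invariant subset of $\cS^\circ$.

\subsection{Transition probabilities and the quasipotential}

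For $\xi,\beta\in\RR^d$ with zero coordinate sum, let
\[
H(r,\xi)\doteq\sum_{x\ne y}r_x\Gamma_{xy}(r)(e^{\xi_y-\xi_x}-1),\qquad
L(r,\beta)\doteq\sup_\xi\,[\xi\cdot\beta-H(r,\xi)].
\]
The action of an absolutely continuous path $\varphi:[0,t]\to\cS$ is $\int_0^tL(\varphi,\dot\varphi)\,ds$. Let $V_t(q,r)$ be the infimum of the action over paths from $q$ to $r$ in time $t$. Our only large deviation input is \cite[Theorem 5.4]{BDFR}, applied with deterministic initial empirical measures.

\begin{theorem}\label{thm:ldp}
For $t>0$ the function $V_t$ is finite. If $q_N,r_N\in\cS_N$ converge to $q,r$, then $-N^{-1}\log P_t^N(q_N,r_N)\to V_t(q,r)$.
\end{theorem}

The proof is in \cite{DRW}, where each $\Gamma_{xy}$ is taken to be either strictly positive or identically zero. A reader who wishes to rely on that reference alone should add this to Condition \ref{cond}. It has no other role here, and the examples of Section \ref{sec:counter} satisfy it.

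Since the sequences in Theorem \ref{thm:ldp} are arbitrary, $V_t$ is continuous and the convergence is uniform on $\cS_N\times\cS_N$. Define
\[
V(q,r)\doteq\inf_{t\ge1}V_t(q,r).
\]
When $q$ is an equilibrium, $V(q,\cdot)$ is the usual Freidlin--Wentzell quasipotential.

\begin{lemma}\label{lem:V}
\begin{itemize}
\item[(a)] $V$ is continuous and satisfies the triangle inequality. Also $V(q,r)=0$ if $r$ is in the closure of $\{\Phi_t(q):t\ge1\}$.
\item[(b)] Given $\tau,\eps>0$, there is $c>0$ such that every path $\varphi$ of duration at most $\tau$ and action less than $c$ satisfies $|\varphi(s)-\Phi_s(\varphi(0))|<\eps$ throughout. In particular, $V_t(q,r)=0$ if and only if $r=\Phi_t(q)$.
\item[(c)] Given $\tau\ge1$ and a compact subset of $\cS^\circ$, there is $C$ such that $V(q,r)\le C|r-\Phi_t(q)|^2$ for all $q$ in that subset, $r\in\cS$ and $t\in[1,\tau]$.
\item[(d)] Let $O\supset\cR$ be open and $t>0$. The infimum of $\sum_{i=1}^kV_t(r_{i-1},r_i)$ over $r_0,\ldots,r_k\notin O$ tends to infinity with $k$.
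\end{itemize}
\end{lemma}

\begin{proof}
(a) Splitting off the first and last time intervals of length $1/3$ shows that $\{V_t\}_{t\ge1}$ is equicontinuous. The rest follows by concatenating paths and from $L(r,b(r))=0$.

(b) We have $H(r,\xi)\le\xi\cdot b(r)+C|\xi|^2$ for $|\xi|\le1$. Hence $L(r,\beta)\ge\delta|\beta-b(r)|-C\delta^2$ for every $\delta\in(0,1]$. A small action therefore makes $\int|\dot\varphi-b(\varphi)|$ small, and Gronwall's inequality applies.

(c) On compact subsets of $\cS^\circ$, irreducibility gives $H(r,\xi)\ge\xi\cdot b(r)+c\min(|\xi|^2,|\xi|)$. Thus $L(r,\beta)\le C|\beta-b(r)|^2$ when $|\beta-b(r)|$ is small. If $r$ is close to $\Phi_t(q)$, use the path $\Phi_s(q)+(s/t)(r-\Phi_t(q))$. Otherwise use the boundedness of $V$.

(d) Every trajectory comes arbitrarily close to the compact forward invariant set $\cR$, so every orbit of the map $\Phi_t$ enters $O$. By compactness it does so within a fixed number $k_0$ of steps. By (b) and compactness, any $k_0$ consecutive steps outside $O$ cost at least a fixed positive amount.
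\end{proof}

\section{Relative Entropy Asymptotics at Arbitrary Times}\label{sec:equiv}

We begin with an elementary nonasymptotic form of \cite[Theorem 5.2]{BDFR}.

\begin{lemma}\label{lem:ent}
Let $\boldsymbol Q$ be a strictly positive exchangeable law on $\cX^N$. Let $\nu$ and $\nu_q$ be the laws of the empirical measure under $\boldsymbol Q$ and $\otimes^Nq$. Then
\[
0\le-\sum_{r\in\cS_N}\nu_q(r)\log\nu(r)-R(\otimes^Nq\Vert\boldsymbol Q)\le d\log(N+1).
\]
\end{lemma}

\begin{proof}
Both laws are uniform conditionally on the empirical measure, so $R(\otimes^Nq\Vert\boldsymbol Q)=R(\nu_q\Vert\nu)$. The middle expression is then the Shannon entropy of $\nu_q$, and $|\cS_N|\le(N+1)^d$.
\end{proof}

Put $F^N_\infty\doteq\tilde F_N$ and let $\mu^N(\infty)$ have law $\pi_N$.

\begin{theorem}\label{thm:equiv}
Let $t_0>0$ and $t_N\in[t_0,\infty]$, and let the initial laws be exchangeable. Set $u_N(r)\doteq-N^{-1}\log\PP(\mu^N(t_N)=r)$. Every subsequence has a further subsequence along which, for some continuous $u$,
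\begin{equation}\label{unif}
\max_{\cS}|F^N_{t_N}-u|\to0\qquad\text{and}\qquad\max_{\cS_N}|u_N-u|\to0.
\end{equation}
Moreover, $F^N_{t_N}$ converges pointwise if and only if $\{\mu^N(t_N)\}$ satisfies an LDP with speed $N$. In that case \eqref{unif} holds along the full sequence and $u$ is the rate function.
\end{theorem}

\begin{proof}
Define $u_N'$ like $u_N$, with $t_N-t_0$ in place of $t_N$. Since $|\cS_N|$ grows polynomially, the Markov property and Theorem \ref{thm:ldp} give, uniformly in $r\in\cS_N$,
\begin{equation}\label{dp}
u_N(r)=\min_{q\in\cS_N}[u_N'(q)+V_{t_0}(q,r)]+o(1).
\end{equation}
The minima on the right are equicontinuous functions of $r\in\cS$. They are bounded because $\min u_N'\to0$. The Arzel\`a--Ascoli theorem gives the second part of \eqref{unif}. The first part follows from Lemma \ref{lem:ent}, since $\sum_r\nu_q(r)|r-q|^2\le1/N$.

Along such a subsequence the LDP holds with rate function $u$. As rate functions are unique, each of the two conditions in the theorem is equivalent to uniqueness of $u$.
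\end{proof}

If $t_N=t_0=t$ and the initial empirical measures satisfy an LDP with rate function $J_0$, then \eqref{dp} gives $u=\inf_q[J_0(q)+V_t(q,\cdot)]$. This recovers \cite[Theorem 5.5]{BDFR}, with uniform convergence.

\section{Descent Property and Balance Equations}\label{sec:bal}

From now on $t_N=\infty$, so $u_N=-N^{-1}\log\pi_N$. A \emph{limit point} is a function $u$ for which \eqref{unif} holds along a subsequence. For closed sets $K_0,K_1\subset\cS$ define
\[
B_u(K_0,K_1)\doteq\min\{u(q)+V(q,r):q\in K_0,\ r\in K_1\},
\]
with $\min\emptyset=\infty$.

\begin{theorem}\label{thm:bal}
Every limit point $u$ is nonincreasing along \eqref{ode}, has minimum $0$, and satisfies
\begin{equation}\label{rep}
u(r)=\min_{q\in\cR}[u(q)+V(q,r)],\qquad r\in\cS.
\end{equation}
For every partition of $\cR$ into closed sets $K_0$ and $K_1$,
\begin{equation}\label{bal}
B_u(K_0,K_1)=B_u(K_1,K_0).
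\end{equation}
\end{theorem}

\begin{proof}
Clearly $\min u=0$. By stationarity, \eqref{dp} yields $u(r)=\min_{q\in\cS}[u(q)+V_t(q,r)]$ for every $t>0$. This proves the descent property and the inequality ``$\le$'' in \eqref{rep}.

For the reverse inequality, put $r_0=r$ and choose $r_{k+1}$ with $u(r_k)=u(r_{k+1})+V_1(r_{k+1},r_k)$. The sum of these costs is at most $u(r)$. By Lemma \ref{lem:V}(d), $\{r_k\}$ has a cluster point $q\in\cR$. Passing to the limit in $u(r)\ge u(r_k)+V(r_k,r)$ proves \eqref{rep}.

For \eqref{bal} we may assume that both sets are nonempty. Take open sets $O_i\supset K_i$ with disjoint closures, and fix $q\in K_0$, $r\in K_1$ and $t\ge1$. Let $\{Y_k\}_{k\in\mathbb Z}$ be the stationary chain with transition matrix $P^N_t$. Let $\iota_k\in\{0,1\}$ be the index of whichever of $O_0,O_1$ was visited most recently at or before time $k$. Since $\{\iota_k\}$ is stationary,
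\[
\PP(\iota_0=0,\iota_1=1)=\PP(\iota_0=1,\iota_1=0).
\]
Along the subsequence defining $u$, the left side is at least $\exp(-N[u(q)+V_t(q,r)+o(1)])$. For any fixed $m$, the right side is at most
\[
\sum_{k=0}^m\PP(Y_{-k}\in O_1,\ Y_1\in O_0)+\PP(Y_{-m},\ldots,Y_0\notin O_0\cup O_1).
\]
The sum is at most $\exp(-N[B_u(\bar O_1,\bar O_0)+o(1)])$. By Lemma \ref{lem:V}(d), the exponential decay rate of the last term tends to infinity with $m$. Hence $u(q)+V_t(q,r)\ge B_u(\bar O_1,\bar O_0)$. Shrinking the neighborhoods and optimizing over $q,r,t$ gives one inequality in \eqref{bal}. The other is symmetric.
\end{proof}

The balance equation allows one to bound $u$ near an attractor without knowing the dynamics elsewhere.

\begin{lemma}\label{lem:loc}
Let $u$ be a limit point and let $K_0,K_1$ be a partition of $\cR$ into closed sets. If $V(r,r')=0$ for some $r'\in K_0$, then
\[
u(r)\ge\min\Big\{\min_{q\in K_0}[u(q)+V(q,r)],\ B_u(K_0,K_1)\Big\}.
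\]
\end{lemma}

\begin{proof}
If the minimum in \eqref{rep} is attained in $K_0$ there is nothing to prove. If it is attained at $q\in K_1$, then $u(r)\ge u(q)+V(q,r')\ge B_u(K_1,K_0)$, and \eqref{bal} applies.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $\pi^*$ be an asymptotically stable equilibrium of \eqref{ode}. Then $V(\pi^*,q)>0$ for $q\ne\pi^*$, and uniformly on a neighborhood of $\pi^*$,
\[
\tilde F_N(q)-\tilde F_N(\pi^*)\to V(\pi^*,q).
\]
\end{corollary}

\begin{proof}
Let $O$ be a neighborhood of $\pi^*$. For small $\eps$, trajectories starting within $2\eps$ of $\pi^*$ stay at distance more than $\eps$ from the complement of $O$, and at some common time $\tau$ they are all within $\eps$ of $\pi^*$. Apply Lemma \ref{lem:V}(b) on successive intervals of length $\tau$. It shows that a path from $\pi^*$ with action less than $c$ never leaves $O$, which proves positivity.

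The basin of $\pi^*$ is open and contains no other point of $\cM$, so $K_1\doteq\cR\setminus\{\pi^*\}$ is closed. For $q$ near $\pi^*$ we have $V(q,\pi^*)=0$ and $V(\pi^*,q)\le\min_{K_1}V(\pi^*,\cdot)$. By \eqref{rep} and Lemma \ref{lem:loc}, every limit point satisfies $u(q)=u(\pi^*)+V(\pi^*,q)$ there.
\end{proof}

\section{Existence of the Limit}\label{sec:exist}

Call $q,r\in\cM$ \emph{equivalent} if $V(q,r)=V(r,q)=0$. Each minimal set lies in one equivalence class.

\begin{theorem}\label{thm:exist}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $d\le3$.
\item[(b)] $d=4$ and $\Gamma\in C^{1,1}$.
\item[(c)] $d\ge5$, $\Gamma\in C^{d-3,1}$, and the minimal sets other than equilibria and periodic orbits lie in countably many classes.
\item[(d)] There are at most countably many classes.
\end{itemize}
Then $\tilde F_N$ converges uniformly on $\cS$. The limit $F$ is the only continuous function with minimum $0$ that satisfies \eqref{rep} and \eqref{bal}, so it depends on $\{\Gamma^N\}$ only through $\Gamma$. The laws $\pi_N$ satisfy the LDP with rate function $F$.
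\end{theorem}

We use two classical lemmas, in the form given in \cite[Section 2.4 and Appendix A]{FFR}.

\begin{lemma}[Ferry \cite{Fer}]\label{lem:ferry}
Let $Z\subset\RR^m$, $\alpha>1$ and $\alpha\ge m$. If $w:Z\to\RR$ satisfies $|w(z)-w(z')|\le C|z-z'|^\alpha$, then $w(Z)$ has Lebesgue measure zero.
\end{lemma}

\begin{lemma}[Morse, Norton \cite{Nor}]\label{lem:morse}
Let $\Omega\subset\RR^m$ be open, $Z\subset\Omega$ and $k\ge1$. Then $Z$ is a countable union of sets $Z_i$, each contained in a $C^1$-embedded compact disk $D_i\subset\Omega$, with the following property. For every locally $C^{k,1}$ function $f$ on $\Omega$ that vanishes on $Z$, there are constants $C_i$ such that $|f(z')|\le C_i|z'-z|^{k+1}$ for $z\in Z_i$ and $z'\in D_i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $u,u'$ be continuous functions with minimum $0$ that satisfy \eqref{rep} and \eqref{bal}, and put $w=u-u'$. By Theorems \ref{thm:equiv} and \ref{thm:bal} it suffices to prove $w=0$.

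\emph{Step 1: $w(\cM)$ is an interval.} Suppose that $c\notin w(\cR)$ and that the sets $K_0=\cR\cap\{w<c\}$ and $K_1=\cR\cap\{w>c\}$ are nonempty. They are closed, and
\[
B_u(K_0,K_1)<B_{u'}(K_0,K_1)+c=B_{u'}(K_1,K_0)+c<B_u(K_1,K_0),
\]
contrary to \eqref{bal}. So $w(\cR)$ is an interval.

By \eqref{rep} and the triangle inequality,
\begin{equation}\label{dom}
|w(q)-w(r)|\le V(q,r)+V(r,q).
\end{equation}
Thus $w$ is constant on each class, and in particular on each minimal set. By continuity $w\circ\Phi_t=w$ on $\cR$. Since every orbit closure contains a minimal set, $w(\cR)=w(\cM)$.

It remains to prove that $w(\cM)$ has measure zero. For then $w$ is constant on $\cR$, hence on $\cS$ by \eqref{rep}, and the normalization gives $w=0$. Case (d) is now immediate.

\emph{Step 2: a quadratic bound.} Given $q,r\in\cM$, choose $q'$ in the minimal set of $q$ with $\Phi_1(q')=q$. Lemma \ref{lem:V} gives $V(q,r)\le V(q,q')+V(q',r)\le C|q-r|^2$. Hence $|w(q)-w(r)|\le C|q-r|^2$ on $\cM$, and Lemma \ref{lem:ferry} settles case (a).

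A minimal set that is not an equilibrium meets one of the countably many hyperplanes $\{r_x=c\}$ with $c$ rational. If $d=4$, these sections of $\cS$ have dimension two. By Lemma \ref{lem:ferry}, the image under $w$ of the union of all such minimal sets is then null. In cases (b) and (c) we are left with equilibria and periodic orbits.

\emph{Step 3: equilibria and periodic orbits.} Put $k=d-3$, so that $n=k+2$. Consider the following countably many families of pairs $z=(q,t)$, each identified with an open set $\Omega\subset\RR^n$:
\[
\cS^\circ\times\{1\},\qquad(\cS^\circ\cap\{q_x=c\})\times(1,\infty),\quad x\in\cX,\ c\in\mathbb Q.
\]
On each family, $f(z)\doteq\Phi_t(q)-q$ is locally $C^{k,1}$. Let $Z$ be its zero set. Every equilibrium and every periodic orbit contains the $q$-component of a point of $Z$ in one of the families.

Apply Lemma \ref{lem:morse} to $Z$ and the components of $f$. Let $z=(q,t)$ and $z'=(q',t')$ be distinct points of $Z_i$ with $\delta\doteq|z-z'|\le1$, and let $m=\lceil\delta^{-k}\rceil$. Join $z$ to $z'$ by points $z_j=(q_j,t_j)\in D_i$, $0\le j\le m$, with consecutive distances at most $C\delta/m$. Then
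\[
|q_{j+1}-\Phi_{t_j}(q_j)|\le C\delta/m+|f(z_j)|\le C\delta^{k+1}.
\]
By Lemma \ref{lem:V}(c) and the triangle inequality, $V(q,q')\le Cm\delta^{2k+2}\le C\delta^n$, with $C$ depending on $i$. The same bound is trivial for $\delta>1$. By \eqref{dom} and Lemma \ref{lem:ferry}, the image of $Z_i$ under $z\mapsto w(q)$ is null. This completes the proof.
\end{proof}

\section{Systems for Which the Limit Does Not Exist}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $d\ge4$ and $\sigma<d-2$. There are strictly positive Lipschitz rates $\Gamma\in C^\sigma$ and points $q_0,q_1\in\cS^\circ$ with the following properties. Every minimal set of \eqref{ode} is an equilibrium, and for $\Gamma^N=\Gamma$,
\[
\liminf_{N\to\infty}\,[\tilde F_N(q_1)-\tilde F_N(q_0)]<0<\limsup_{N\to\infty}\,[\tilde F_N(q_1)-\tilde F_N(q_0)].
\]
In particular the limit \eqref{lim} does not exist, and $\{\pi_N\}$ satisfies no LDP with speed $N$.
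\end{theorem}

We may assume $n-2<\sigma<n-1$, where $n=d-1\geq 3$. We first build a potential $g$ that is minimal on a rough closed curve $K$, and a function $w$ that is nonconstant on $K$ although its gradient vanishes there. We then show that changing the force from $\nabla g$ to $\nabla(g\pm\theta w)$ in an arbitrarily thin neighborhood of $K$ decides which of two points of $K$ is exponentially more likely. Baire's theorem produces rates for which both signs occur infinitely often.

\subsection{Two functions that are critical on a rough curve}

Let $T\doteq\{(s,z)\in\RR\times\RR^{n-1}:|z|\le1\}$ and $e\doteq(1,0)$. ``Periodic'' means invariant under translation by $e$.

\begin{lemma}\label{lem:tube}
There is $C_0\ge1$, depending only on $n$, such that for every small $\rho>0$ there are an integer $P\in[C_0^{-1}\rho^{-n},C_0\rho^{-n}]$ and a smooth embedding $\Theta:T\to\operatorname{int}T$ with
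\[
\Theta(s+P,z)=\Theta(s,z)+e,\qquad\|\nabla\Theta\|\le C_0\rho,\qquad\|(\nabla\Theta)^{-1}\|\le C_0/\rho.
\]
Moreover, for each $\kappa\in(0,1/2)$ there is a continuous periodic $G:T\to[0,1]$, smooth and without critical points on $\{G>0\}$, such that
\[
G=|z|\ \text{near }\partial T,\qquad G\circ\Theta=\kappa|z|,\qquad\{G\le\kappa\}=\Theta(T).
\]
\end{lemma}

\begin{proof}
For a large even integer $m$, consider the points of $m^{-1}\mathbb Z^n$ with $\max_i|z_i|\le1/(4n)$. Run through the points in the slice $\{s=0\}$ along a self-avoiding lattice path, step to the next slice, run through the same path backwards, and so on. Round all corners in the same way at scale $1/m$.

This gives a smooth periodic curve $\gamma$, parametrized by arclength, whose first coordinate is nondecreasing. Its length per period is $\ell\asymp m^{n-1}$. By scaling, there is an absolute $c$ such that its curvature is at most $m/c$ and its normal tube of radius $c/m$ is embedded. Choose $m$ with $2\rho\le c/m\le4\rho$. Parallel transport, corrected by a uniform rotation, gives a periodic orthonormal normal frame $\{\nu_i\}$ with $|\nu_i'|\le C/\rho$. The first assertion holds with $P=\lceil\ell/\rho\rceil$ and
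\[
\Theta(s,z)=\gamma(\ell s/P)+\rho\sum_iz_i\nu_i(\ell s/P).
\]

For $0<\lambda\le1$ the curve $(1-\lambda)\gamma(\tau)+\lambda(\tau/\ell,0)$ has strictly increasing first coordinate. So in the solid torus $T/\mathbb Ze$ the curve $\gamma$ is isotopic to the axis. By isotopy extension and uniqueness of closed tubular neighborhoods \cite[Chapters 4 and 8]{Hir}, the solid torus has a diffeomorphism $\Psi$ that is the identity near the boundary and maps $\Theta(\{|z|=\lambda\})$ onto $\{|z|=\kappa\lambda\}$ for all $\lambda\in[0,1]$. Take $G=|z|\circ\Psi$.
\end{proof}

Choose $\eps\in(0,1/4)$ so small that
\begin{equation}\label{eps}
(\sigma+1)(1+\eps)<n-\eps,\qquad\frac{2(n-1-2\eps)}{1+2\eps}>n+1-\frac1{2n}.
\end{equation}
The second inequality can be met because $n\ge3$. Then fix $\rho$ so small that $C_0\le\rho^{-\eps/4}$ and $\rho<1/4$, and set
\[
\kappa=\rho^{n-\eps},\qquad a=C_0\rho,\qquad A=C_0/\rho,\qquad\omega=\kappa/a.
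\]
We have $a<1$, $\omega<1$, $\omega\le\kappa A$, and
\begin{equation}\label{par}
\kappa A^{\sigma+1}<1,\qquad1\le aA<P\kappa,\qquad aP\kappa\le\kappa^{1/(2n)}.
\end{equation}
From here on constants may depend on $\rho$, but not on $j$ or $N$. Define
\[
T_j\doteq\Theta^j(T),\qquad\Sigma_j\doteq T_j\setminus T_{j+1},\qquad K\doteq\bigcap_{j\geq0}T_j,\qquad\psi(s)\doteq\operatorname{dist}(s,\mathbb Z).
\]

\begin{lemma}\label{lem:gw}
There are periodic functions $g,w\in C^{\sigma+1}(T)$, smooth off $K$ and with zero gradient on $K$, such that $g\geq0$, $T_j=\{g\le\kappa^j\}$ and $0\le w\le1/2$. On $\Sigma_j$, for each $l\ge1$,
\begin{equation}\label{der}
|\nabla g|\ge c\,\omega^j,\qquad|\nabla^lg|\le C_l\kappa^jA^{lj},\qquad|\nabla^lw|\le C_lP^{-j}A^{lj}.
\end{equation}
For all $(s,z)\in T$,
\begin{equation}\label{wapprox}
|w(\Theta^j(s,z))-\psi(s/P^j)|\le CP^{-j}.
\end{equation}
\end{lemma}

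\begin{proof}
The chain rule and induction on $j$ give $|\nabla^l\Theta^{-j}|\le C_lA^{lj}$. Set $g=\kappa^jG\circ\Theta^{-j}$ on $\Sigma_j$ and $g=0$ on $K$. The identities for $G$ show that this formula remains valid on a neighborhood of $\partial T_{j+1}$, so $g$ is smooth off $K$. The bounds for $g$ follow, the lower one from $g\circ\Theta^j=\kappa^jG$ and $\|\nabla\Theta^j\|\le a^j$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put $\chi_j\doteq\chi(g/\kappa^j)$. Then $\chi_j=1$ on $T_{j+1}$, $\chi_j=0$ off $T_j$, and $|\nabla^l\chi_j|\le C_lA^{lj}$. The $j$th term in $g=(1-\chi_0)g+\sum_{j\geq0}(\chi_j-\chi_{j+1})g$ has $C^l$ norm at most $C_l\kappa^jA^{lj}$. By interpolation and \eqref{par}, the series converges in $C^{\sigma+1}$. Every term vanishes near $K$, so $\nabla g=0$ on $K$.

On $T_j$ define $s_j(\Theta^j(s,z))\doteq s/P^j$. Periodicity of $\Theta$ gives $|s_j-s_{j-1}|\le CP^{-j}$. Let $\psi_j$ be a mollification of $\psi$ at scale $P^{-j}$, and let $W_j\doteq\psi_j\circ s_j$. This function is periodic, and on $T_j$,
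\[
|W_j-W_{j-1}|\le CP^{-j},\qquad|\nabla^lW_j|\le C_lP^{-j}A^{lj}\quad(l\ge1).
\]
Define $w\doteq W_0+\sum_{j\ge1}\chi_j(W_j-W_{j-1})$. Since $P^{-1}<\kappa$, the series converges in $C^{\sigma+1}$, and \eqref{wapprox} holds. On $\Sigma_j$, $j\geq1$, we have $w=(1-\chi_j)W_{j-1}+\chi_jW_j$, which gives the remaining bounds. On $K$, $\nabla w=\lim_j\nabla W_j=0$.
\end{proof}

By \eqref{par} and \eqref{der}, $|\nabla w|\le C|\nabla g|$. Since $\Theta^j$ is $a^j$-Lipschitz, the limits
\[
q_0\doteq\lim_j\Theta^j(0,0),\qquad q_1\doteq\lim_j\Theta^j(P^j/2,0)
\]
exist and lie in $K$. By \eqref{wapprox}, $w(q_0)=0$ and $w(q_1)=1/2$.

We now identify points that differ by multiples of $e$ and embed the resulting solid torus, still called $T$, smoothly in $\cS^\circ$. This changes only the constants in the estimates above.

\subsection{The rates}

Extend $g$ smoothly to $\cS^\circ$ so that $g>1$ off $T$ and $g(r)=\sum_xr_x\log r_x+\text{const}$ near $\partial\cS$. For $v=e_y-e_x$ choose a smooth positive function $\alpha_v=\alpha_{-v}$ on $\cS^\circ$, equal to $1$ on $T$ and to $\sqrt{r_xr_y}$ near $\partial\cS$.

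Let $\cB$ be the Banach space obtained by completing the smooth families $\zeta=(\zeta_v)_{v\in\mathcal V}$ with compact support in $T_1\setminus K$ in the norm
\[
\|\zeta\|\doteq\sup_j\ \max_{v\in\mathcal V,\ 0\le l\le n}\ \sup_{\Sigma_j}\ \omega^{-j}A^{-lj}|\nabla^l\zeta_v|.
\]
Elements of $\cB$ are extended by zero to $K$ and outside $T_1$. Since $\omega A^\sigma<1$, the series argument used for $g$ gives $\|\zeta_v\|_{C^\sigma}\le C\|\zeta\|$. By \eqref{der}, $|\zeta_v|\le C\|\zeta\|\,|\nabla g|$.

For $\zeta\in\cB$ and $v=e_y-e_x$, define $\Gamma^\zeta$ by
\begin{equation}\label{rates}
r_x\Gamma^\zeta_{xy}(r)=\lambda_v(r)\doteq\alpha_v(r)\exp\big(-\tfrac12v\cdot\nabla g(r)+\zeta_v(r)\big).
\end{equation}
Near $\partial\cS$ this reads $\Gamma^\zeta_{xy}=1$. So $\Gamma^\zeta$ is strictly positive and of class $C^\sigma$ on $\cS$.

For small $\theta>0$ put
\[
U\doteq g+\theta w,\qquad\phi\doteq\tfrac12U+\tfrac14g=\tfrac34g+\tfrac\theta2w.
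\]
Pairing $v$ with $-v$, we find for $\|\zeta\|\le1$ that on $T$
\[
H(r,\nabla\phi)=\sum_v\big[\cosh(\tfrac14v\cdot\nabla g)-\cosh(\tfrac12v\cdot\nabla g)\big]+O\big((\theta+\|\zeta\|)|\nabla g|^2\big),
\]
and that on $\cS^\circ$
\[
b\cdot\nabla g=-\sum_v\alpha_v\sinh(\tfrac12v\cdot\nabla g)\,v\cdot\nabla g+O\big(\|\zeta\|\,|\nabla g|^2\big)1_T.
\]
We can therefore fix $\theta,\eta>0$ such that, whenever $\|\zeta\|<\eta$:
\begin{itemize}
\item[(i)] $H(r,\nabla\phi)\le0$ and $\theta|\nabla w|\le\frac12|\nabla g|$ on $T$, and $\phi\le3/4$ on $T_1$;
\item[(ii)] $b\cdot\nabla g<0$ wherever $\nabla g\ne0$.
\end{itemize}
We take $\theta,\eta$ so that these properties also hold with $\frac12-w$ in place of $w$.

Critical points of $g$ are equilibria, so by (ii) every minimal set is an equilibrium. Also $\cR\cap T=K$, the set $K_1\doteq\cR\setminus K$ is closed, and every trajectory starting in $T$ approaches $K$.

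\begin{lemma}\label{lem:outer}
Let $\|\zeta\|<\eta$, and let $u$ be a limit point for any rates $\Gamma^N$ converging uniformly to $\Gamma^\zeta$. Then on $T_1$,
\[
u-\tfrac12U\ge\min_K\,(u-\tfrac12U)+\tfrac14g.
\]
\end{lemma}

\begin{proof}
Let $\bar\phi=\min(\phi,3/4)$ on $T$ and $\bar\phi=3/4$ elsewhere. This function is Lipschitz because $\phi\ge3/4$ on $\partial T$. By (i), $\frac d{dt}\bar\phi(\varphi)\le L(\varphi,\dot\varphi)$ almost everywhere along any path. Hence $V(q,r)\ge\bar\phi(r)-\bar\phi(q)$.

Put $m_*=\min_K(u-\phi)$. For $q\in K$ we get $u(q)+V(q,r)\ge m_*+\bar\phi(r)$, and so $B_u(K,K_1)\ge m_*+3/4$. Lemma \ref{lem:loc} now gives $u\ge m_*+\phi$ on $T_1$. Since $g=0$ on $K$, this is the assertion.
\end{proof}

\subsection{The stationary distribution of a perturbed system}

\begin{proposition}\label{prop:key}
Suppose that $\|\zeta\|<\eta$ and that, for some $k\ge1$, $\zeta_v=-\frac\theta2v\cdot\nabla w$ on $T_k$ for all $v$. There are $\zeta^N\to\zeta$ in $\cB$ such that, for the rates $\Gamma^N=\Gamma^{\zeta^N}$,
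\[
\liminf_{N\to\infty}\,[\tilde F_N(q_1)-\tilde F_N(q_0)]\ge\theta/4.
\]
If instead $\zeta_v=\frac\theta2v\cdot\nabla w$ on $T_k$, the same holds with $q_0$ and $q_1$ interchanged.
\end{proposition}

\begin{proof}
The second assertion is proved like the first, with $w$ replaced by $\frac12-w$ and $\psi$ by $\psi(\cdot-\frac12)$. Throughout, $N$ is large.

\emph{Step 1: approximate reversibility near $K$.} Let $I$ be the largest integer with $\rho^{-(1+2\eps)I}\le N$. Then $(aA^2)^I=o(N)$, and hence $A^I=o(N)$. Define
\[
\delta_v^N(r)\doteq\frac12\int_0^1v\cdot[\nabla U(r)-\nabla U(r+tv/N)]\,dt,\qquad\zeta_v^N\doteq\zeta_v+(\chi_k-\chi_I)\delta_v^N.
\]
If $r\in\Sigma_j$ with $k\le j\le I$, then by \eqref{der} the segment from $r$ to $r+v/N$ stays in $\Sigma_{j-1}\cup\Sigma_j\cup\Sigma_{j+1}$. Thus $|\nabla^l\delta_v^N(r)|\le CN^{-1}\kappa^jA^{(l+2)j}$, and
\[
\|\zeta^N-\zeta\|\le CN^{-1}(aA^2)^I\to0.
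\]
If $r\in T_I$, the segment stays in $T_{I-1}$, and so
\[
|\delta_v^N(r)|\le C(\kappa A)^I\le C\eps_N,\qquad\eps_N\doteq N^{-(n-1-2\eps)/(1+2\eps)}.
\]
Let $\lambda_v^N$ be given by \eqref{rates} with $\zeta^N$. On $T_{k+1}$ we have
\[
\log\lambda_v^N(r)=-\tfrac N2[U(r+v/N)-U(r)]-\chi_I(r)\delta_v^N(r).
\]
Write $r\sim r'$ if $r'=r+v/N$ for some $v\in\mathcal V$, and put
\[
m(r)\doteq e^{-NU(r)},\qquad c(r,r')\doteq\sqrt{m(r)m(r')}.
\]
Then on $\Omega\doteq\cS_N\cap T_{k+1}$,
\begin{equation}\label{rev}
m(r)\lambda_v^N(r)=c(r,r+v/N)\,(1+O(\eps_N)).
\end{equation}
Since $U$ is Lipschitz on $T$, the ratio $m(r)/m(r')$ is bounded for neighbors in $T$.

\emph{Step 2: an energy estimate.} Pass to a subsequence along which $u_N$ converges to a limit point $u$. It suffices to prove $u(q_1)\ge u(q_0)+\theta/4$. Define
\[
h\doteq\pi_N/m,\qquad f\doteq m^{1/2}h=\pi_Ne^{NU/2},\qquad M\doteq\max_{\cS_N\cap T_1}f.
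\]
By Lemma \ref{lem:outer} and \eqref{unif}, uniformly on $\cS_N\cap T_1$,
\begin{equation}\label{decay}
f(r)\le M\exp(-Ng(r)/4+o(N)).
\end{equation}
Stationarity of $\pi_N$, tested against $h1_\Omega$, gives
\[
\sum_{r,v}\pi_N(r)\lambda_v^N(r)\,[(h1_\Omega)(r+v/N)-(h1_\Omega)(r)]=0.
\]
Consider a jump with exactly one endpoint in $\Omega$. Both endpoints lie in $T_1\cap\{g\ge\kappa^{k+1}/2\}$, and the corresponding term is bounded by $C$ times the larger value of $f^2$ at the endpoints. By \eqref{decay}, these terms contribute $O(e^{-cN}M^2)$ in total.

For the other terms use \eqref{rev}. With sums over ordered pairs $r\sim r'$ in $\Omega$, symmetry of $c$ gives
\[
\sum h(r)c(r,r')[h(r')-h(r)]=-\frac12\sum c(r,r')[h(r')-h(r)]^2\doteq-\cE.
\]
Since $\sum c(r,r')h(r)^2\le CN^nM^2$, the Cauchy--Schwarz inequality bounds the contribution of the $O(\eps_N)$ terms by $C\eps_NN^{n/2}M\cE^{1/2}$. Therefore
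\begin{equation}\label{energy}
\cE\le C(\eps_N^2N^n+e^{-cN})M^2.
\end{equation}

\emph{Step 3: descending lattice paths.} A curve of length $\ell$ in $T$ can be followed, within distance $C/N$, by a self-avoiding nearest neighbor path in $\cS_N$ with at most $C(1+N\ell)$ steps. This approximation changes $NU$ and $Ng$ by at most a constant $C_*$. Put $c_1=4(C_*+1)$ and define $J$ by $\kappa^{J+1}<c_1/N\le\kappa^J$. Let $o\in\cS_N$ be a lattice point nearest to $\Theta^J(0,0)$, and let $\Omega'\doteq\cS_N\cap T_{k+2}$.

We claim that from each $r\in\Omega'$ there is a self-avoiding path in $\Omega$, with at most $\Lambda\doteq CN^{1-1/(2n)}$ steps, along which $NU\le NU(r)+C$, and whose endpoint $r^*\in\Omega'$ satisfies
\begin{equation}\label{alt}
NU(r^*)\le NU(r)-1\qquad\text{or}\qquad r^*=o.
\end{equation}

Suppose first that $g(r)>\kappa^J$. Follow $-\nabla g$ until $g$ has dropped by $c_1/(2N)$. On this curve $g>\kappa^{J+1}$, so $|\nabla g|\ge c\,\omega^J$ and the length is at most $Ca^J$. By (i), $U$ is decreasing on the curve and drops by at least $c_1/(4N)$. The choice of $c_1$ gives \eqref{alt} for the lattice path. It also gives $g(r^*)\le g(r)$, so $r^*\in\Omega'$.

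Suppose next that $r=\Theta^J(s,z)\in T_J$. By \eqref{wapprox} and $P^{-1}<\kappa$, the function $NU\circ\Theta^J$ differs from $N\theta\psi(s/P^J)$ by at most a constant $c_2$. Move straight from $(s,z)$ to $(s,0)$, and then along the axis toward the nearest point of $P^J\mathbb Z$. Stop on reaching that point, or when $N\theta\psi(s/P^J)$ has dropped by $2c_2+C_*+1$. The image of this curve under $\Theta^J$ lies in $T_J$, has the required properties, and has length at most
\[
Ca^J(1+P^J/N)\le C(aP\kappa)^J.
\]
In both cases the length is at most $CN^{-1/(2n)}$, by \eqref{par}. This proves the claim.

\emph{Step 4: conclusion.} Every edge of the path from $r$ has weight $c(\cdot,\cdot)\ge m(r)/C$. By the Cauchy--Schwarz inequality,
\[
m(r)^{1/2}|h(r)-h(r^*)|\le C(\Lambda\cE)^{1/2}.
\]
Let $\Delta\doteq\max_{\Omega'}m^{1/2}|h-h(o)|$. The alternative \eqref{alt} yields $\Delta\le e^{-1/2}\Delta+C(\Lambda\cE)^{1/2}$. By \eqref{eps}, $\Lambda\eps_N^2N^n\to0$, so \eqref{energy} gives $\Delta/M\to0$.

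By \eqref{decay}, the maximum $M$ is attained in $\Omega'$. Since $m\le1$ there, $M\le\Delta+h(o)$, and hence $M\le2h(o)$. In other words,
\[
\pi_N(r)\le2\pi_N(o)\exp\big(NU(o)-NU(r)/2\big),\qquad r\in\cS_N\cap T_1.
\]
As $N\to\infty$, $o$ tends to $q_0$ and $U(o)$ tends to $0$. Letting $r$ tend to $q_1$, we obtain $u(q_1)\ge u(q_0)+U(q_1)/2=u(q_0)+\theta/4$.
\end{proof}

\subsection{Removing the dependence of the rates on $N$}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\mathcal U\doteq\{\zeta\in\cB:\|\zeta\|<\eta\}$. For $\zeta\in\mathcal U$, let $\tilde F_N^\zeta$ denote $\tilde F_N$ for the $N$-independent rates $\Gamma^\zeta$. For fixed $N$ this depends continuously on $\zeta$. Hence the sets
\[
\mathcal U_i^\pm\doteq\big\{\zeta\in\mathcal U:\ \pm[\tilde F_N^\zeta(q_1)-\tilde F_N^\zeta(q_0)]>\theta/8\text{ for some }N\ge i\big\}
\]
are open. We show that they are dense in $\mathcal U$.

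By \eqref{der} and \eqref{par},
\[
\big\|(\chi_j\,v\cdot\nabla w)_v\big\|\le C\Big(\frac{aA}{P\kappa}\Big)^j\to0.
\]
In particular, for $j\ge1$ this family belongs to $\cB$, being the limit of $((\chi_j-\chi_{j'})\,v\cdot\nabla w)_v$ as $j'\to\infty$. The elements $\zeta\in\mathcal U$ that vanish near $K$ are dense. For such $\zeta$ and large $k$, the family $\zeta_v\mp\frac\theta2\chi_{k-1}v\cdot\nabla w$ is as close to $\zeta$ as we wish, and it satisfies the hypothesis of Proposition \ref{prop:key}. The proposition supplies a sequence $\zeta^N$ converging to it with $\zeta^N\in\mathcal U_i^\pm$ for all large $N$. This proves density.

By Baire's theorem some $\zeta$ lies in all the sets $\mathcal U_i^+$ and $\mathcal U_i^-$. The rates $\Gamma=\Gamma^\zeta$ have the stated properties, and the failure of the LDP follows from Theorem \ref{thm:equiv}.
\end{proof}

\begin{remark}\label{rem:open}
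\emph{Theorems \ref{thm:exist} and \ref{thm:counter} do not cover systems with $d\ge5$, rates of class $C^{d-3,1}$ or smoother, and uncountably many classes of aperiodic minimal sets. The proof of Theorem \ref{thm:exist} shows that the limit exists whenever $\cM$ has zero one-dimensional Hausdorff measure for the pseudometric $V(q,r)+V(r,q)$. A counterexample with $C^\infty$ rates would therefore require this measure to be positive for a smooth system. Whether that can happen is a version of the question raised by Mather \cite{Mat} and studied in \cite{FFR}.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} V.~S. Borkar and R.~Sundaresan. Asymptotics of the invariant measure in mean field models with jumps. \emph{Stochastic Systems} 2, 2012.

\bibitem{BDFR} A.~Budhiraja, P.~Dupuis, M.~Fischer and K.~Ramanan. Limits of relative entropies associated with weakly interacting particle systems. \emph{Electron. J. Probab.} 20, 2015. arXiv:1412.5553.

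\bibitem{BDFR2} A.~Budhiraja, P.~Dupuis, M.~Fischer and K.~Ramanan. Local stability of Kolmogorov forward equations for finite state nonlinear Markov processes. \emph{Electron. J. Probab.} 20, 2015. arXiv:1412.5555.

\bibitem{DSZ} D.~A. Dawson, A.~Sid-Ali and Y.~Q. Zhao. Local stability of McKean--Vlasov equations arising from heterogeneous Gibbs systems using limit of relative entropies. arXiv:2110.02116.

\bibitem{DRW} P.~Dupuis, K.~Ramanan and W.~Wu. Large deviation principle for finite-state mean field interacting particle systems. arXiv:1601.06219.

\bibitem{FFR} A.~Fathi, A.~Figalli and L.~Rifford. On the Hausdorff dimension of the Mather quotient. \emph{Comm. Pure Appl. Math.} 62, 2009. arXiv:0711.1359.

\bibitem{Fer} S.~Ferry. When $\eps$-boundaries are manifolds. \emph{Fund. Math.} 90, 1976.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.

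\bibitem{GH} Y.~Gao and Y.~Han. Selection principle for weak KAM solutions on $\RR^n$ via large deviation principle for diffusions. arXiv:2611.03292.

\bibitem{Hir} M.~W. Hirsch. \emph{Differential Topology}. Springer, 1976.

\bibitem{Mat} J.~N. Mather. Examples of Aubry sets. \emph{Ergodic Theory Dynam. Systems} 24, 2004.

\bibitem{MNT} H.~Mitake, P.~Ni and H.~V. Tran. Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations. arXiv:2609.24009.

\bibitem{Nor} A.~Norton. A critical set with nonnull image has large Hausdorff dimension. \emph{Trans. Amer. Math. Soc.} 296, 1986.

\bibitem{Puh} A.~A. Puhalskii. Large deviation limits of invariant measures. arXiv:2006.16456.

\bibitem{Whi} H.~Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.} 1, 1935.

\end{thebibliography}

\end{document}
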